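\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\E}{\mathbb E}

\title{Online Bin Packing with Fragile Objects:\\
A Tight Inverse-Ackermann Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online bin packing with fragile objects. Each item has a weight
and a fragility, and the total weight in a bin may not exceed the smallest
fragility in it. Items are packed irrevocably on arrival, and the goal is
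to use few bins. Chan, Chin, Ye, Zhang, and Zhang (2005) proved a lower
bound of $2$ and obtained constant competitive ratios when all fragilities
are within a constant factor of one another. Their results leave open
whether a constant ratio is possible in general.

We show that it is not. The optimal competitive ratio on $n$ items is
$\Theta(\alpha(n))$, where $\alpha$ is the inverse Ackermann function. The
upper bound is deterministic and needs no advance information. The lower
bound holds for randomized algorithms against an oblivious adversary,
already when all weights are equal and two bins suffice offline.

We also study packing with hierarchical sharing, where items are vertices
of a rooted tree and the load of a bin is the length of the union of their
root paths. This problem covers sharing-aware virtual machine packing in
the tree model and distance-constrained vehicle routing on trees. Its
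optimal competitive ratio is $\Theta(\alpha(n))$ as well.
\end{abstract}

\section{Introduction}\label{sec:intro}

Assigning calls to radio channels, placing virtual machines on servers,
and assigning customers to vehicles of limited range are all packing
problems. In each of them, the room available in a bin depends on what
the bin contains. A call that tolerates little interference limits the
traffic on its whole channel. A distant customer leaves a vehicle little
range for detours. Such constraints have been studied in bin packing with
fragile objects~\cite{bansal,chan}, in sharing-aware virtual machine
placement~\cite{sindelar,rampersaud}, and in distance-constrained
routing~\cite{nagarajan,dufay}.

In \emph{bin packing with fragile objects} (BPFO), each item has a weight
and a fragility. A bin is feasible if its total weight is at most the
fragility of every item in it. Bansal et al.~\cite{bansal} introduce the
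problem and give an offline $2$-approximation. Chan et al.~\cite{chan}
consider the online version. They prove a lower bound of $2$ on the
asymptotic competitive ratio. They also give constant asymptotic ratios
when the ratio $\mu$ of the largest to the smallest fragility is bounded.
We study the problem without this restriction.

The difficulty comes from items that are very light relative to their
own fragility. Such an item fits into a bin with a far more fragile
item, but it uses up room that is scarce there. It also fits into a bin
of far sturdier items, but it lowers the capacity of that bin. Keeping
different fragilities apart avoids both effects and loses a factor
$\Theta(\log\mu)$; see Section~\ref{sec:baseline}.

We show that almost all of this loss can be avoided, and that the rest
cannot. The optimal ratio is unbounded and grows like the inverse
Ackermann function $\alpha$.

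\paragraph{Our contributions.}
We prove three results.
\begin{itemize}[leftmargin=*,itemsep=0.3em]
\item For BPFO, we give a deterministic online algorithm with competitive
ratio $O(\alpha(\min\{n,\mu\}))$ on $n$ items (Theorem~\ref{thm:upper}).
It knows neither $n$ nor $\mu$.

\item Every randomized algorithm has competitive ratio at least
$(\alpha(n)-5)/4$, even on inputs with unit weights, $\mu\le n$, and
$\OPT\le2$ (Theorem~\ref{thm:lower}). The upper bound is therefore tight
in both parameters, up to a constant factor. Moreover, no algorithm has a
finite asymptotic competitive ratio.

\item We extend the upper bound to packing with hierarchical sharing,
which contains BPFO. Its optimal deterministic and randomized ratios are
also $\Theta(\alpha(n))$ (Theorem~\ref{thm:tree}).
\end{itemize}
We have not optimized the constants in the upper bounds.

\paragraph{Our techniques.}
Both bounds concern the way a fragile bin rations its room.
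\begin{itemize}[leftmargin=*,itemsep=0.3em]
\item \emph{The algorithm.}
We give each item an interval of acceptable bin capacities and group the
intervals by First Fit. Shortening intervals keeps the groups feasible,
but can increase their number. A hierarchy of admission tests decides how
much to shorten. Each failed test shows that the input needs two
capacities at a certain distance from each other, and this pays for the
next shortening. Every rank of the hierarchy costs $O(\OPT)$.

\item \emph{The lower bound.}
The adversary releases items of decreasing fragility, too many to fit
into the bins that are already fragile. It stops at a random item, which
most likely makes one more bin fragile. It then recurses between the last
two fragilities.
\end{itemize}

\subsection{Related work}

\paragraph{Online bin packing.}
The optimal asymptotic ratio of classical online bin packing lies between
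$1.5427$ and $1.5783$~\cite{balogh-lower,balogh-upper}. With a common
bound on the number of items per bin, the optimal ratio over all such
bounds is $2$~\cite{balogh-card}. BPFO with unit weights lets every item
state its own cardinality bound, and our lower bound applies to this
case. Adversaries that confine future sizes to a shrinking interval are
used by Balogh et al.~\cite{balogh-card,balogh-variants}. We use the same
device for fragilities.

\paragraph{Hierarchical sharing and routing.}
Sindelar et al.~\cite{sindelar} introduce a tree model for virtual machines
that share memory pages, and study offline packing in it. Rampersaud and
Grosu~\cite{rampersaud} study online sharing-aware versions of the
classical packing rules. In routing terms, the tree model asks for the
fewest tours of bounded length that cover given vertices of a tree.
Nagarajan and Ravi~\cite{nagarajan} give an offline $2$-approximation, and
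Dufay et al.~\cite{dufay} improve the factor to about $1.691$. We know of
no earlier superconstant online lower bound for this model.

\paragraph{Intervals, hierarchies, and admission tests.}
Gy\'arf\'as and Lehel~\cite{gyarfas} show that First Fit partitions a
chordal graph into at most twice the minimum number of cliques. We use
the interval case and include its proof. Our hierarchy follows the
recursion behind inverse-Ackermann bounds for range
queries~\cite{yao,alon-schieber} and for stabbing interval
chains~\cite{alon-chains}. Lu et al.~\cite{lu} use a load test along nested
intervals for capacitated aggregation, where a rejection certifies the
cost of the batch it opens. Our tests follow this accounting pattern,
with different loads and certificates.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:upper} develops
the algorithm, Section~\ref{sec:lower} proves the lower bound, and
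Section~\ref{sec:tree} treats hierarchical sharing. The appendices prove
the lemmas stated in Sections~\ref{sec:upper} and~\ref{sec:tree}.

\section{Preliminaries}\label{sec:prelim}

An item has a weight $w$ and a fragility $f$, with $0<w\le f$. A set $B$
of items is \emph{feasible} if
\[
 \sum_{i\in B}w_i\le\min_{i\in B}f_i .
\]
An online algorithm assigns each item to a bin before it sees the next
item. Bins must stay feasible, and items never move. We write $\ALG$ for
the number of bins used and $\OPT$ for the offline minimum. An algorithm
is $R$-competitive if $\E[\ALG]\le R\cdot\OPT$ on every input, where the
input is fixed independently of its random choices. Its \emph{asymptotic}
ratio is the limit superior of $\E[\ALG]/\OPT$ as $\OPT\to\infty$.

We write $\lg$ for $\log_2$. The \emph{scale} of an item is
$\lfloor\lg f\rfloor$. The number $N$ of distinct scales satisfies
$N\le\min\{n,2+\lg\mu\}$.

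For integers $x\ge1$, let
\[
 A_0(x)=2x,\qquad A_{k+1}(x)=A_k^{(x)}(x),\qquad
 \alpha(n)=\min\{k\ge1:A_k(k)\ge n\},
\]
where $A^{(i)}$ is the $i$-fold iterate of $A$. The value $A_k(x)$ is at
least $2x$ and is nondecreasing in both $k$ and $x$. It is a power of two
whenever $x$ is. The usual definitions of $\alpha$ differ from this one by
at most an additive constant.

\section{An \texorpdfstring{$O(\alpha(n))$}{O(alpha(n))}-competitive
algorithm for BPFO}\label{sec:upper}

\subsection{Why separate scales lose a logarithmic factor}
\label{sec:baseline}

Suppose that each scale is packed separately by Next Fit, which keeps one
bin open and replaces it when the next item does not fit. Let $W_h$ be
the total weight of scale $h$. Two consecutive bins weigh more than $2^h$,
so this scale uses at most $1+2W_h/2^h$ bins. Every feasible bin has
$\sum w_i/f_i\le1$, and hence
\begin{equation}\label{eq:volume}
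 \sum_h W_h/2^h\le2\OPT .
\end{equation}
The total is at most $N+4\OPT$. The additive term is real. Unit items with
fragilities $N,2N,\ldots,2^{N-1}N$ fit into one bin, but receive
$N=1+\lg\mu$ bins.

Mixing scales freely also fails. Repeat the following $k$ times: release
a unit item of fragility $k$, and then $k-1$ unit items of fragility
$k^2$. First Fit uses $k$ bins, whereas two suffice. A fragile bin must
accept some sturdy items, but not all of them.

\subsection{First Fit on intervals of capacities}\label{sec:idea}

\paragraph{Chunks.}
When an item of scale $h$ arrives, let $W$ be the total weight of this
scale so far, including the item. If $W>2^{h-2}$, the item is
\emph{surplus}. Surplus items of each scale are packed separately by Next
Fit. Otherwise the item joins the \emph{chunk} $(\ell,h)$, where
$\ell=\lceil\lg W\rceil$. A chunk is assigned to a bin when its first item
arrives, and its later items follow it.

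The chunk $(\ell,h)$ has \emph{weight} $2^\ell$, \emph{scale} $h$, and
\emph{length} $h-\ell\ge2$. Its items weigh at most $2^\ell$ in total. The
chunk weights of one scale are distinct powers of two, so their sum is
less than $4W_h$ and less than $2^{h-1}$. We write $w(S)$ for the total
weight of a set $S$ of chunks and $h_{\min}(S)$ for its smallest scale.
We call $S$ \emph{valid} if $w(S)\le2^{h_{\min}(S)}$. The items of a valid
set form a feasible bin.

\paragraph{Intervals.}
An integer $p$ stands for the bin capacity $2^p$. Each chunk $(\ell,h)$
will receive a nonempty integer interval with right endpoint $h$. We put
the chunk into the first group whose intervals have a common point with
the new one, and open a new group if there is none. A set of points
\emph{pierces} a family of intervals if it meets each of them.

\begin{lemma}[Gy\'arf\'as and Lehel~\cite{gyarfas}]\label{lem:ff}
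If $\tau$ points pierce all the intervals, First Fit opens at most $2\tau$
groups.
\end{lemma}

The \emph{load} of $p$ is $2^{-p}$ times the total weight of the chunks
whose intervals contain $p$. If every load is at most one, then every
group $S$ is valid: a common point $p$ gives
$w(S)\le2^p\le2^{h_{\min}(S)}$. So we need intervals that have small load
and are pierced by few points.

A \emph{stream} is a sequence of chunks with a common running total. If
the total is $W$ after a chunk of scale $h$ is added, this chunk receives
the interval
\begin{equation}\label{eq:stream}
 [\,\lceil\lg W\rceil+\sigma,\;h\,].
\end{equation}
Here $\sigma\ge0$ is the \emph{shift} of the stream. The chunks whose
intervals start at or before $p$ weigh at most $2^{p-\sigma}$. Thus a
whole stream adds at most $2^{-\sigma}$ to any load.

\paragraph{A worked example.}
Eight chunks of weight $1$ arrive at scales $80,70,\ldots,10$, followed by
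one of weight $1$ at scale $2$. Their natural intervals $[\ell,h]$ all
contain $0$, but the nine chunks do not fit into a bin of capacity $4$.
In a stream with shift zero, the first eight receive the left endpoints
$0,1,2,2,3,3,3,3$. They form one group with intersection $[3,10]$. The
ninth chunk cannot join this stream, as its interval would be empty. In a
second stream it receives $[0,2]$ and opens a second group.

Each additional stream adds load, so many streams need large shifts. But
every distinct shift may need its own piercing points. The algorithm lets
many streams share one shift, and moves to a larger shift only when the
input pays for it.

\subsection{The algorithm and its guarantee}\label{sec:algorithm}

\paragraph{The forest of lengths.}
Let $a_0=512$ and $a_{k+1}=A_k(a_k)$. We arrange the lengths from $512$
upward in a forest. A node of \emph{rank} $j$ is a range $[x,A_j(x))$. If
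$j\ge1$, it has the $x$ children
\[
 \bigl[A_{j-1}^{(i)}(x),A_{j-1}^{(i+1)}(x)\bigr),\qquad 0\le i<x,
\]
which have rank $j-1$ and partition it. Nodes of rank zero are leaves.
For each $k\ge0$, the range $[a_k,a_{k+1})$ is a root of rank $k$. All
endpoints are powers of two, and distinct nodes of equal rank are disjoint.

For a node $\nu=[x_\nu,b_\nu)$, put $s_\nu=x_\nu/16$. Its shift
$\sigma_\nu$ is the value $s$ of its parent; at a root,
$\sigma_\nu=s_\nu$. Siblings have the same shift, and
$\sigma_\nu\le s_\nu$.

\paragraph{Stations.}
A chunk $(\ell,h)$ that reaches $\nu$ is offered to the \emph{station}
$(\nu,\lfloor h/b_\nu\rfloor)$. Write $s=s_\nu$, and call a set $S$ of
chunks \emph{light} if
\begin{equation}\label{eq:light}
 w(S)\le2^{h_{\min}(S)-2s}.
\end{equation}
A station has three streams, each with shift $\sigma_\nu$. Its
\emph{initial} stream accepts chunks for as long as it stays light. The
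first chunk that would violate~\eqref{eq:light} closes this stream for
good. Let $z$ be the smallest scale among that chunk and the closed
stream. That chunk and every later one are treated as follows.
\begin{itemize}[leftmargin=*,itemsep=0.1em]
\item If $|h-z|\le3s$, it joins the \emph{near} stream.
\item If $h>z+3s$, it joins the \emph{far} stream, provided that this stream
stays light.
\item In all other cases, the station \emph{rejects} it.
\end{itemize}
The near stream is always light. Its chunks have length at least $16s$
and scale at most $z+3s$, so they weigh at most
$4\cdot2^{z-13s}\le2^{z-5s}$.

A rejected chunk moves down the forest. Algorithm~\ref{alg:main} gives the
full rule. Its second case keeps the ranks in use bounded in terms of $N$,
however small the weights are.

\begin{algorithm}[ht]
\caption{Packing a new chunk $(\ell,h)$}\label{alg:main}
\begin{algorithmic}[1]
\State Suppose $h$ is the $t$-th distinct chunk scale to appear;
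       let $\kappa=\min\{k:t\le a_k\}$.
\If{$h-\ell<512$}
  \State $I\gets[h,h]$ \Comment{a short chunk}
\ElsIf{$h-\ell\ge a_{\kappa+1}$}
  \State $I\gets[\ell+a_\kappa,h]$ \Comment{a long chunk}
\Else
  \State Consider the nodes containing $h-\ell$, from the root down to the leaf.
  \State Offer the chunk to its station at each of them, until one accepts.
  \If{a station accepts}
    \State Let $I$ be the interval~\eqref{eq:stream} of the accepting stream.
  \Else
    \State $I\gets[h-8s_\nu,h]$, where $\nu$ is the leaf
           \Comment{a leftover chunk}
  \EndIf
\EndIf
\State Assign the chunk to a group by First Fit on $I$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:upper}
There is a deterministic online algorithm for BPFO that uses
$O(\alpha(N))\cdot\OPT$ bins on every input with $N$ distinct scales. In
particular, its competitive ratio is $O(\alpha(\min\{n,\mu\}))$.
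\end{theorem}

\subsection{Why the losses of the ranks add up}\label{sec:analysis}

The next three statements hold for every sequence of distinct integer
pairs $(\ell,h)$ with $\ell\le h-2$ and at most $N$ distinct scales.

\begin{lemma}\label{lem:load}
Under Algorithm~\ref{alg:main}, every integer has load at most one.
\end{lemma}

Let $F(h)$ be the total weight of all chunks of scale at most $h$ in the
whole input. Then $F(h)<\sum_{h'\le h}2^{h'-1}=2^h$. A \emph{certificate}
is a set $P$ of integers that pierces the interval
$[\lceil\lg F(h)\rceil,h]$ for every chunk scale $h$. It lists capacities
that would suffice in hindsight.

\begin{lemma}\label{lem:pierce}
For every certificate $P$, the intervals chosen by
Algorithm~\ref{alg:main} are pierced by $O(\alpha(N))\cdot|P|$ points.
\end{lemma}

Appendix~\ref{app:chunks} proves both lemmas. For the second, the main
observation is that a station of $\nu$ rejects only if $P$ has two points
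near it whose distance is between $s_\nu$ and $2b_\nu$. Such points look
separate at resolution $s_\nu$ and merge at resolution $4b_\nu$. Each merger
pays for a constant number of piercing points, and these serve all
children of $\nu$ at once, because siblings share their shift. The points
of $P$ can merge only $|P|-1$ times, so each rank costs $O(|P|)$.

\begin{proposition}\label{prop:chunks}
Algorithm~\ref{alg:main} forms valid groups. If there is at least one
chunk, there are scales $h_1<\dots<h_m$ such that the number of groups is
$O(\alpha(N))\cdot m$ and, for every $i<m$, the chunks with scales in
$[h_i,h_{i+1}]$ weigh more than $2^{h_i-1}$.
\end{proposition}
\begin{proof}
Validity follows from Lemma~\ref{lem:load}. Let $m$ be the smallest size of
a certificate. Lemmas~\ref{lem:ff} and~\ref{lem:pierce} bound the number of
groups. For intervals, the piercing number equals the largest number of
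disjoint members. So there are $m$ disjoint intervals
$[\lceil\lg F(h_i)\rceil,h_i]$ with $h_1<\dots<h_m$. Disjointness gives
$F(h_{i+1})>2^{h_i}$, while $F(h_i-1)<2^{h_i-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
A scale with surplus items has $W_h>2^h/4$, so these items use at most
$1+2W_h/2^h\le6W_h/2^h$ bins. By~\eqref{eq:volume}, all surplus items use
at most $12\OPT$ bins.

It remains to bound $m$ in Proposition~\ref{prop:chunks}. For $i<m$, the
items with scales in $[h_i,h_{i+1}]$ weigh more than $2^{h_i-3}$. An
optimal bin $B$ with smallest scale $g_B$ weighs less than $2^{g_B+1}$.
Summing over the optimal bins that contain such an item, we get
\[
 \sum_B\min\{1,2^{g_B+4-h_i}\}\ge1 .
\]
A fixed bin $B$ occurs only for indices with $h_{i+1}\ge g_B$. At most two
of them have $h_i\le g_B$. The others contribute at most
$\sum_{j\ge1}\min\{1,2^{4-j}\}=5$ in total. Hence $m-1\le7\OPT$.
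\end{proof}

\section{A matching randomized lower bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For every $k\ge2$, there is a distribution over inputs with unit weights
such that $\OPT\le2$ always and $\E[\ALG]\ge k-1$ for every online
algorithm. The fragilities are integers. They and the number of items are
at most $A_{2k+1}(2k+1)$.

Consequently, every randomized algorithm has competitive ratio at least
$(\alpha(n)-5)/4$ on inputs with at most $n$ items and $\mu\le n$. No
randomized algorithm for BPFO has a finite asymptotic competitive ratio.
\end{theorem}

\begin{proof}
Define
\[
 U_0(x)=x,\qquad U_i(x)=U_{i-1}^{(x^2)}(x+x^2).
\]
Then $U_i(x)\ge x$. The range $[x,U_i(x)]$ will hold enough fragilities
for $i$ more rounds.

\emph{The input.}
Start with $x_0=k^2$. In round $r=1,\ldots,k$, put $x=x_{r-1}$ and
\[
 y_1=x+x^2,\qquad y_{j+1}=U_{k-r}(y_j)\quad(1\le j\le x^2).
\]
This sequence is nondecreasing and ends with $y_{x^2+1}=U_{k-r+1}(x)$.
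Draw $J$ uniformly from $\{1,\ldots,x^2\}$. Release unit items with
fragilities $y_{x^2},y_{x^2-1},\ldots,y_J$, in this order. Call the last
one the \emph{marker} of the round, and set $x_r=y_J$.

\emph{Two bins suffice.}
The $k$ markers have fragilities $x_1\le\dots\le x_k$, all at least $k$, so
they fit into one bin. By induction, the first $r$ rounds release at most
$x_{r-1}+x_{r-1}^2\le x_r$ items. The ranges
$[x_r,U_{k-r}(x_r)]=[y_J,y_{J+1}]$ are nested, and the last one is
$\{x_k\}$. Every other item of round $r$ therefore has fragility at least
$y_{J+1}\ge x_k$. There are at most $x_k$ items in all, so the non-markers
fit into a second bin.

\emph{The online cost.}
Fix the random choices of the algorithm and the first $r-1$ rounds. At
most $k-1$ bins contain an earlier marker, and each can hold at most
$x=x_{r-1}$ items. Suppose that all of $y_{x^2},\ldots,y_1$ were released.
The algorithm would put at most $(k-1)x$ of them into these bins. Its
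decision on the item $y_J$ is the same whether or not the round ends
there. So the new marker joins an earlier marker with probability at most
$(k-1)x/x^2\le1/k$. The expected number of bins that contain a marker is
thus at least $k-1$.

\emph{The size.}
The fragilities and the number of items are at most $U_k(k^2)$. We claim
that $U_i(x)\le A_{2i}(x)$ for $x\ge2$. This is clear for $i=0$. For
$i\ge1$, put $z=x+x^2\le x2^x=A_1(x)$. By induction,
\[
 U_i(x)\le A_{2i-2}^{(z)}(z)=A_{2i-1}(z)
 \le A_{2i-1}^{(2)}(x)\le A_{2i}(x).
\]
Since $k^2\le A_{2k}(2k+1)$, we obtain
$U_k(k^2)\le A_{2k}^{(2)}(2k+1)\le A_{2k+1}(2k+1)$.

\emph{The consequences.}
We may assume $\alpha(n)\ge6$. Take $k=\lfloor(\alpha(n)-2)/2\rfloor$.
Then $2k+1<\alpha(n)$, so $A_{2k+1}(2k+1)<n$. By averaging, some fixed
input has $\E[\ALG]/\OPT\ge(k-1)/2\ge(\alpha(n)-5)/4$.

For the asymptotic ratio, fix $k$ and concatenate $m$ independent copies
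of the input. Multiply all weights and fragilities of the $j$-th copy by
$(2U_k(k^2))^j$. Items of different copies cannot share a bin. Hence
$m\le\OPT\le2m$ and $\E[\ALG]\ge m(k-1)$. Let $m$ grow, and then $k$.
\end{proof}

\section{Packing with hierarchical sharing}\label{sec:tree}

In \emph{tree packing}, items are vertices of a rooted tree with positive
edge lengths, each at depth at most one. A bin is feasible if the union of
the root paths of its items has length at most one. For virtual machines,
edges are blocks of shared memory. For routing, the union is half the
length of the shortest tour from the root through the items. An arriving
item reveals its root path; the rest of the tree need not be known.

\begin{theorem}\label{thm:tree}
Online tree packing has a deterministic $O(\alpha(n))$-competitive
algorithm. Every randomized algorithm has ratio $\Omega(\alpha(n))$, even
if the tree is known in advance.
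\end{theorem}

For the lower bound, let $U$ bound the fragilities and the number of items
in Theorem~\ref{thm:lower}. Take a path from the root with edges of length
$1/U$. For $f=1,\ldots,U$, attach $U$ leaves at depth $1-f/U$ by edges of
length $1/U$. Represent each item of fragility $f$ by a new such leaf. A
set $B$ then has length $1-(\min_{i\in B}f_i)/U+|B|/U$, so the two notions
of feasibility agree.

The upper bound has to deal with two new features. The tree branches, and
the space that an item needs depends on the deeper items packed with it.
We cut the tree into paths online and measure items against these paths.

\subsection{Anchors and branches}

View edges as continuous segments, and add an infinite ray of negative
depths above the root. For a point $y$, let $c(y)=1-\operatorname{depth}(y)$
be its \emph{residual}, and let $R(y)$ consist of $y$ and all its
ancestors. Put $T(S)=\bigcup_{v\in S}R(v)$, and write $|\cdot|$ for length.
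For every point $y$ and nonempty item set $S$,
\begin{equation}\label{eq:spine}
 |T(S)\setminus R(y)|\le c(y)\quad\Longrightarrow\quad S\text{ is feasible},
\end{equation}
and the converse holds if $y\in T(S)$.

An item on the root path of an earlier item joins that item's bin for
free. Any other item with residual zero gets a new bin. No two items of
the latter kind fit together, so this takes at most $\OPT$ bins. We ignore
both kinds from now on.

An item $v$ has \emph{scale} $h=\lfloor\lg c(v)\rfloor$. Its \emph{anchor}
is its ancestor with residual $2^{h+2}$. Items with the same anchor form a
\emph{class}. The \emph{skeleton} is the union of $R(a)$ over the anchors
$a$ seen so far. We partition it into downward paths called
\emph{branches}. The first branch is $R(a)$ for the first anchor $a$. A
later anchor outside the skeleton adds a segment below some point $y$. If
$y$ is a leaf of the skeleton, the segment extends the branch of $y$.
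Otherwise it forms a new branch, which is \emph{attached} at $y$ and does
not contain $y$.

A class \emph{lies on} the branch $\pi$ that contains its anchor, so each
branch has at most one class per scale. Let $e_\pi$ be the current lower
end of $\pi$. The \emph{side part} of a class $C$ on $\pi$ is
$T(C)\setminus R(e_\pi)$, and its length is the \emph{side weight} of $C$.

\subsection{The packing rule}

When an item arrives, we add it to its class $C$ and update the skeleton.
Let $h$ be its scale and $\pi$ the branch of $C$.
\begin{enumerate}[leftmargin=*,itemsep=0.2em]
\item If $c(e_\pi)\le2^h$ and the side weight $W$ of $C$ is at most
$2^{h-2}$, the item joins the chunk $(\lceil\lg W\rceil,h)$. Each branch
packs its chunks by its own copy of Algorithm~\ref{alg:main}.
\item If $c(e_\pi)>2^h$ and $C$ is feasible so far, the item is a
\emph{pioneer}. Each branch packs its pioneers by Next Fit, separately for
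even and odd scales.
\item Otherwise the item is \emph{surplus}. Each class packs its surplus
items separately, by Lemma~\ref{lem:class}.
\end{enumerate}
In the first case $W>0$, since $R(e_\pi)$ lies on the root path of an
earlier item. Also, later extensions of $\pi$ have residual below $2^h$
and do not affect this side part.

Appendix~\ref{app:tree} proves the following lemmas. From here on, side
weights refer to the end of the input.

\begin{lemma}\label{lem:class}
Any sequence of items from a class with scale $h$ and side weight $W$ can
be packed online into at most $31+10W/2^h$ bins, without knowing $W$.
\end{lemma}

\begin{lemma}\label{lem:side}
Let class $C$ have scale $h_C$ and side weight $W_C$. Then
$\sum_C W_C/2^{h_C}\le14\OPT$.
\end{lemma}

\begin{lemma}\label{lem:chain}
Suppose that each branch $\pi$ has a list of integers $h_1<\dots<h_{m_\pi}$
such that, for all $i<m_\pi$, the classes on $\pi$ with scales in
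$[h_i,h_{i+1}]$ have total side weight more than $2^{h_i-3}$. Then
$\sum_\pi m_\pi\le14\OPT$.
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:tree}]
Let $S$ consist of items of scale at least $g$ from classes on $\pi$.
Apply~\eqref{eq:spine} to the lowest point of $R(e_\pi)$ with residual at
least $2^g$. This gives
\begin{equation}\label{eq:side}
 |T(S)\setminus R(e_\pi)|\le2^g\quad\Longrightarrow\quad S\text{ is feasible}.
\end{equation}

\emph{Chunks.}
The items of a chunk $(\ell,h)$ span length at most $2^\ell$ outside
$R(e_\pi)$. So valid groups are feasible by~\eqref{eq:side}. The chunks of
a class weigh less than four times its side weight. Hence the lists from
Proposition~\ref{prop:chunks} satisfy the hypothesis of
Lemma~\ref{lem:chain}, and chunks use $O(\alpha(n))\cdot\OPT$ bins.

\emph{Pioneers.}
If $g$ is the smallest scale on $\pi$ so far, then $c(e_\pi)=2^{g+2}$, and
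a pioneer has scale $g$ or $g+1$. Thus the pioneers of one parity arrive in
nonincreasing order of scale. A Next Fit bin together with the first item
of the next bin is infeasible. The pioneers of one class form a feasible
set, so the first items of successive bins have strictly decreasing
scales. If $h>h'$ are two consecutive such scales, \eqref{eq:side} shows
that the classes on $\pi$ with scales in $[h',h]$ have total side weight
more than $2^{h'}$. By Lemma~\ref{lem:chain}, each parity uses at most
$14\OPT$ bins over all branches.

\emph{Surplus items.}
A class with a surplus item has $W_C>2^{h_C-2}$, either directly or
by~\eqref{eq:side}. It uses at most $134\,W_C/2^{h_C}$ bins by
Lemma~\ref{lem:class}. Lemma~\ref{lem:side} bounds the total by $O(\OPT)$.
\end{proof}

\section{Conclusion and future directions}

The order of the competitive ratio is now known for both problems, but
the leading constants are far apart. A first question is the exact number
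of bins needed online for $n$ unit items when two bins suffice offline.
It would also be useful to have a simpler rule whose $O(\alpha(n))$
guarantee needs the Ackermann hierarchy only in the analysis.

Our lower bound relies on a carefully chosen arrival order. Is a constant
ratio possible when the items arrive in random order? For sharing beyond
trees, natural next cases are the cluster-tree model of Sindelar et
al.~\cite{sindelar} and distance-constrained routing in general metrics.

\appendix

\section{Detailed analysis of the chunk algorithm}\label{app:chunks}

\subsection{First Fit and the load bound}

\begin{proof}[Proof of Lemma~\ref{lem:ff}]
Let $Q$ be a piercing set of size $\tau$. Call the final intersection of a
group its \emph{core}. Every interval in a group misses the cores of all
earlier groups. So cores are disjoint, and at most $\tau$ of them meet $Q$.

Consider a core that misses $Q$. The interval that defines its right
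endpoint contains a point of $Q$ to the left of the core. Likewise, the
interval that defines its left endpoint contains one to the right. So the
core lies between consecutive points $q<q'$ of $Q$, and these two intervals
together cover $[q,q']$. No earlier core can then lie between $q$ and $q'$.
Hence each of the $\tau-1$ gaps of $Q$ contains at most one core.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:load}]
Fix an integer $p$. Short chunks contribute less than $1/2$, since only
scale $p$ matters. The other contributions are as follows.
\begin{itemize}[leftmargin=*,itemsep=0.2em]
\item Long chunks with a given $\kappa$ have at most $a_\kappa$ scales.
Those whose intervals contain $p$ have $\ell\le p-a_\kappa$. They
contribute at most $2a_\kappa2^{-a_\kappa}$.
\item If a chunk accepted at $\nu$ has an interval containing $p$, then
$\ell\le p\le h<\ell+b_\nu$. So $h\in[p,p+b_\nu)$, and only two stations of
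$\nu$ are involved. Their streams contribute at most $6\cdot2^{-\sigma_\nu}$.
\item If a leftover chunk of a leaf $\nu$ has an interval containing $p$,
then $h\le p+8s_\nu$ and $\ell\le h-16s_\nu$. These chunks contribute at
most $4\cdot2^{-8s_\nu}$.
\end{itemize}
Fix a power of two $x\ge512$. It lies in a root of some rank $k$, and
$k+1\le a_k\le x$. There is at most one node of each rank with left
endpoint $x$, so there are at most $x$ such nodes. Each has at most $x$
children. Hence at most $x^2+1$ nodes have shift $x/16$. At most one leaf
has left endpoint $x$, and at most one $\kappa$ has $a_\kappa=x$. The three
kinds of contribution therefore sum to at most
\[
 \sum_{x=2^9,2^{10},\ldots}\bigl(2x+6(x^2+1)+4\bigr)2^{-x/16}
 \le\sum_{x=2^9,2^{10},\ldots}7x^2\,2^{-x/16}<\frac12 .\qedhere
\]
\end{proof}

\subsection{Rejections and split stations}

Fix a certificate $P$. For each chunk $c=(\ell,h)$, choose $p(c)\in P$ with
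$\lceil\lg F(h)\rceil\le p(c)\le h$. Then $p(c)\in[\ell,h]$. If $c^-$ and
$c^+$ are chunks of smallest and largest scale in a set $S$, then
\begin{equation}\label{eq:points}
 p(c^-)\le h_{\min}(S),\qquad p(c^+)\ge\lceil\lg w(S)\rceil .
\end{equation}
The \emph{window} of the station $(\nu,j)$ is the open interval
$((j-1)b_\nu,(j+1)b_\nu)$. It contains $p(c)$ for every chunk $c$ offered to
the station. The station is \emph{split} if its window contains two points
of $P$ at distance more than $s_\nu$.

\begin{lemma}\label{lem:reject}
A station that rejects a chunk is split.
\end{lemma}
\begin{proof}
Write $s=s_\nu$. The initial stream, together with the chunk that closed
it, has smallest scale $z$ and is not light. By~\eqref{eq:points}, the
window contains points $p^-\le z$ and $p^+>z-2s$ of $P$.

If a chunk $c$ is rejected because its scale is below $z-3s$, then
$p^+-p(c)>s$. Otherwise the far stream together with $c$ is not light,
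and all its scales exceed $z+3s$. By~\eqref{eq:points}, the window contains
a point of $P$ greater than $z+s\ge p^-+s$.
\end{proof}

\begin{lemma}\label{lem:unsplit}
Let $S$ be a nonempty stream of a station of $\nu$ that is not split. Then
some multiple of $\sigma_\nu$ lies in all intervals of $S$ and within
distance $2\sigma_\nu$ of $p(c)$ for some $c\in S$.
\end{lemma}
\begin{proof}
Write $s=s_\nu$ and $\sigma=\sigma_\nu\le s$. For the final stream, put
$u=\lceil\lg w(S)\rceil$ and $v=h_{\min}(S)$. The stream is light, so
$v\ge u+2s$. All its intervals contain $[u+\sigma,v]$.

One of the two points in~\eqref{eq:points} lies in $[u,v]$. Indeed, if
$p(c^+)>v$, then $v\ge p(c^-)>v-s\ge u$, as the station is not split. Call
this point $p$. If $p\le u+2\sigma$, take a multiple of $\sigma$ in
$[u+\sigma,u+2\sigma]$. Otherwise take one in $[p-\sigma,p]$.
\end{proof}

Let $\Lambda(r)$ be the smallest number of closed intervals of length $r$
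that cover $P$. It is nonincreasing and at most $|P|$. For each node $\nu$,
fix a cover by $\Lambda(s_\nu)$ intervals of length $s_\nu$. Let $M_\nu$
count the pairs consisting of a split station of $\nu$ and an interval of
this cover that meets its window. Every split station is in at least two
pairs.

\begin{lemma}\label{lem:merge}
For each rank, the sum of $M_\nu$ over the nodes of that rank is at most
$42|P|$.
\end{lemma}
\begin{proof}
Fix $\nu$. For some residue of $j$ modulo $3$, the split stations $(\nu,j)$
with this residue account for at least $M_\nu/3$ pairs. Their windows are
at distance at least $b_\nu>s_\nu$ from each other, so no cover interval
meets two of them. For each of these windows, replace the $m\ge2$ cover
intervals that meet it by one interval of length $2b_\nu+2s_\nu\le4b_\nu$.
This saves $m-1\ge m/2$ intervals. Hence
\[
 M_\nu\le6\bigl(\Lambda(s_\nu)-\Lambda(4b_\nu)\bigr)
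 =6\sum_r\bigl(\Lambda(r)-\Lambda(2r)\bigr),
\]
where $r$ ranges over the powers of two in $[x_\nu/16,2b_\nu]$.

A given $r$ occurs for $\nu$ only if $[x_\nu,b_\nu)$ contains one of the
seven powers of two in $[r/4,16r]$. Nodes of equal rank are disjoint, so
$r$ occurs for at most seven of them. The differences
$\Lambda(r)-\Lambda(2r)$ are nonnegative and sum to at most $|P|$.
\end{proof}

\subsection{The piercing set}

\begin{proof}[Proof of Lemma~\ref{lem:pierce}]
Let $K=\min\{k:N\le a_k\}$. For $k\ge1$ we have
$a_{k+1}=A_k(a_k)\ge A_k(k)$, so $K\le\alpha(N)+1$. Every chunk has
$\kappa\le K$. Thus only the roots $0,\ldots,K$ and their descendants are
used, and these have ranks $0,\ldots,K$. We pierce the intervals in five
steps.
\begin{enumerate}[leftmargin=*,itemsep=0.2em]
\item A short chunk $c$ has scale in $[p(c),p(c)+511]$. So $512|P|$ points
pierce all short chunks.

\item A long chunk $c$ has length at least $2a_\kappa$. Its interval
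contains $p(c)$ or $p(c)+a_\kappa$. So $(K+2)|P|$ points pierce all long
chunks.

\item The intervals of a stream have a common point, so three points
pierce the streams of a split station. By Lemma~\ref{lem:reject}, leftover
chunks come only from split stations $(\nu,j)$ of leaves. There
$b_\nu=32s_\nu$, and the four multiples of $8s_\nu$ in
$[jb_\nu,(j+1)b_\nu)$ pierce them. This step takes at most $7M_\nu/2$ points
for each node $\nu$.

\item For a root $\nu$, take all multiples of $\sigma_\nu$ within distance
$2\sigma_\nu$ of $P$. These are at most $5|P|$ points. By
Lemma~\ref{lem:unsplit}, they pierce the streams of its other stations.

\item For every node $\nu$, take all multiples of $s_\nu$ within distance
$2s_\nu$ of a cover interval that meets the window of a split station of
$\nu$. These are at most $6M_\nu$ points. Consider a stream of an unsplit
station of a child of $\nu$. Its shift is $s_\nu$. The chunk $c$ given by
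Lemma~\ref{lem:unsplit} was rejected at $\nu$. By Lemma~\ref{lem:reject},
$p(c)$ lies in the window of a split station of $\nu$. So one of the chosen
points pierces the stream.
\end{enumerate}
By Lemma~\ref{lem:merge}, steps 3 and 5 take at most $420|P|$ points per
rank. The total is at most $\bigl(513+426(K+1)\bigr)|P|$.
\end{proof}

\section{Supporting proofs for hierarchical sharing}\label{app:tree}

\subsection{Packing one class}

The following rule splits overfull pieces in the manner of a B-tree.

\begin{proof}[Proof of Lemma~\ref{lem:class}]
Put $r=2^h$. Let $X$ be the union of the paths from the anchor to the items
of the sequence so far. Its points have residuals in $[r,4r]$, so
$|X|\le W+3r$ at all times. We keep a cover of $X$ by connected
\emph{pieces} of length at most $r$. Each piece has a bin, whose items lie
in the piece. This bin is feasible by~\eqref{eq:spine}, applied to the top
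point of the piece. Initially the only piece is the anchor.

A new item adds a path, possibly empty, at some point of $X$. Add this path
to one piece that contains the point. Suppose that the piece now has
length $L>r$. Traverse it by a closed walk of length $2L$, and cut the walk
into $\lceil4L/r\rceil\le5L/r$ parts of length at most $r/2$. The traces of
these parts replace the piece, and each gets a new bin. In either case,
put the item into the bin of a current piece that contains it.

Every piece starts with length at most $r/2$. So a piece split at length
$L>r$ has gained at least $L/2$ since its creation. The gains of all
pieces sum to $|X|$. Hence at most $1+10|X|/r\le31+10W/r$ bins are created.
\end{proof}

\subsection{Comparing side weights with the optimum}

Fix an optimal packing. For a bin $B$, let $v$ be a deepest item of $B$,
with scale $g_B$ and anchor $a_B$. Let $u\in B$ have scale $h$, and let $y$
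be the lowest common ancestor of $u$ and $v$. Feasibility gives
$c(y)-c(u)\le c(v)\le c(u)$, so $c(y)<2^{h+2}$. The anchor of $u$ is thus
above $y$, and $h\ge g_B$. Together with the converse
of~\eqref{eq:spine}, this shows that
\begin{equation}\label{eq:optbin}
 \text{all anchors of items in $B$ lie on $R(a_B)$,}
 \qquad |T(B)\setminus R(a_B)|\le2^{g_B+2}.
\end{equation}
In particular, $B$ meets at most one class of each scale. Distinct leaves
of the skeleton are anchors that lie on no common root path. Each branch
ends in its own leaf, so there are at most $\OPT$ branches.

\begin{proof}[Proof of Lemma~\ref{lem:side}]
The portion of a side part outside the skeleton is covered by the sets
$T(B)\setminus R(a_B)$ of the bins that meet the class.
By~\eqref{eq:optbin}, a bin $B$ contributes at most
$\sum_{h\ge g_B}2^{g_B+2-h}=8$ to the sum.

Now suppose that the side part of a class with scale $h$ and anchor $a$
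meets a branch $\pi'$. The common portion has length at most $3\cdot2^h$.
The branch $\pi'$ does not contain $a$, so it is attached at or below $a$,
at a point with residual in $(2^h,2^{h+2}]$. For a fixed $\pi'$, this leaves
two values of $h$, and each determines $a$. So a branch contributes at most
$6$. The total is at most $8\OPT+6\OPT$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Call each $[g,h]=[h_i,h_{i+1}]$ a \emph{range} of its branch $\pi$. There
are at most $\OPT$ branches, so it suffices to show that there are at most
$13\OPT$ ranges.

A range is \emph{forked} if some branch is attached at a point of $\pi$
with residual in $[2^g,2^{h+2}]$. The ranges of $\pi$ have integer
endpoints, positive lengths, and disjoint interiors. So each attachment
point makes at most four ranges forked, and at most $4\OPT$ ranges are
forked.

Consider a range $[g,h]$ of $\pi$ that is not forked. The side parts of its
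classes lie outside the skeleton. A point of a side part of scale $h'$ has
residual in $[2^{h'},2^{h'+2})$, so it lies in at most two side parts. Sum
over the optimal bins that meet a class of the range.
By~\eqref{eq:optbin}, we get $2^{g-3}<2\sum_B2^{g_B+2}$, and hence
\begin{equation}\label{eq:charge}
 \sum_B\min\{1,2^{g_B+6-g}\}\ge1 .
\end{equation}

Fix a bin $B$ in this sum. Then $g_B\le h$, and $R(a_B)$ passes through an
anchor on $\pi$ with residual in $[2^{g+2},2^{h+2}]$. As the range is not
forked, $R(a_B)$ follows $\pi$ down from there until it ends or its residual
falls below $2^g$. If $g\le g_B$, then $a_B\in\pi$ and $g_B\in[g,h]$. At
most two ranges have this property. If $g>g_B$, then the point of $R(a_B)$
with residual $2^{g+2}$ lies on $\pi$. So $B$ and $g$ determine the range.
In total, $B$ contributes at most
$2+\sum_{j\ge1}\min\{1,2^{6-j}\}=9$ to the sums~\eqref{eq:charge}. Thus at
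most $9\OPT$ ranges are not forked.
\end{proof}

\end{document}
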